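\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\hofiber}{\operatorname{hofiber}}
\newcommand{\holim}{\operatorname{holim}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Link}{\operatorname{Link}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[The sharp range for link maps]{The Sharp Range of the Linking Number Description of Link Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For link maps of a $p$-manifold and a $q$-manifold in an $n$-manifold, we find the exact connectivity of the generalized linking number map, with no restriction on the codimensions. This map comes from the first stage of a tower. For $n\geq 3$ and $1\leq q\leq p$, we show that the tower always converges to the space of link maps if and only if $p+q\leq 2n-5$, and we find its exact rate of convergence.
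\end{abstract}

\maketitle
\tableofcontents

\parskip=4pt
\parindent=0cm

\section{Introduction}\label{S:intro}

Throughout, $N$ is a smooth manifold of dimension $n\geq 2$. Given compact smooth manifolds $P$ and $Q$ of dimensions $p$ and $q$, put $\cM=\Map(P,N)\times\Map(Q,N)$, and let $\Link(P,Q;N)\subset\cM$ consist of the pairs with disjoint images. A basepoint $(f,g)\in\Link(P,Q;N)$ determines the generalized linking number map of Munson \cite{Mu} and Klein and Williams \cite{KW1},
\begin{gather*}
\ell:\hofiber_{(f,g)}(\Link(P,Q;N)\to\cM)\to\Omega\cC,\\
\cC=Q_+^{TN-(TP\oplus TQ)}\holim(P\stackrel f\to N\stackrel g\leftarrow Q).
\end{gather*}
Here $\cC$ is the infinite loopspace of the indicated Thom spectrum. Goodwillie and Munson \cite{GM} proved that the adjoint $\Lambda$ of $\ell$ is $(2(n-p-q)-1)$-connected, and deduced that $\ell$ is $(2(n-p-q)-3)$-connected. This gives no information when $p+q\geq n$.

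Related results point to a larger range. If $Q$ is a submanifold that is held fixed, the analogue of $\ell$ is $(2n-p-2q-3)$-connected \cite[Theorem B]{KW1}; see also \cite{HQ} and \cite[Theorem H]{KW3}. For the link homotopy classification of two spheres in a sphere, the range $2p+2q\leq 3n-5$ was found by Habegger and Kaiser \cite{HK}, building on Koschorke \cite{Ko}. Skopenkov \cite{Sk} treated polyhedra in Euclidean space up to link concordance.

Our first theorem gives the best connectivity for every triple of dimensions. By symmetry we may take $q\leq p$.

\begin{thm}\label{T:main}
For $q\leq p$ the map $\ell$ is $\kappa$-connected, where
\[
\kappa=\begin{cases}
2n-p-q-3&\text{if }p+q\leq n-1,\\
3n-2p-2q-4&\text{if }p\leq n-1\leq p+q,\\
2n-p-2q-3&\text{if }n-1\leq p.
\end{cases}
\]
For every $n\geq2$ and $0\leq q\leq p$ there are manifolds of these dimensions for which $\ell$ is not $\max(\kappa+1,0)$-connected.
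\end{thm}

The gain over \cite{GM} in the three cases is $p+q$, $n-1$ and $p$. The map $\Lambda$ is $\Sigma\ell$ followed by the evaluation $\Sigma\Omega\cC\to\cC$, which is $(2(n-p-q)-1)$-connected. So for $0<p+q<n$ we recover the theorem of \cite{GM}, and it is the evaluation map that limits the range there.

To describe the homotopy groups beyond degree $\kappa$ we use functor calculus in the variable $Q$ alone. Let $\cT_k(Q)$ be the derived space of natural transformations from $J\mapsto Q^J$ to $J\mapsto\Link(P,J;N)$, both regarded as contravariant functors of sets $J$ with at most $k$ elements. This is a model for the $k$-th Taylor approximation of Weiss \cite{We}. Restriction gives compatible maps
\[
\eta_k:\Link(P,Q;N)\to\cT_k(Q).
\]

\begin{thm}\label{T:tower}
Let $P$ and $Q$ range over compact polyhedra of dimensions at most $p$ and $q$, let $k\geq1$, and put
\[
\mu=\min(n-q-2,\ 2n-p-q-4).
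\]
\begin{enumerate}
\item[(a)] If $\mu\geq1$, then $\eta_k$ is $(2n-p-2q-3+(k-1)\mu)$-connected. Hence $\Link(P,Q;N)\to\holim_k\cT_k(Q)$ is an equivalence.
\item[(b)] If $\mu\geq1$ and $q\geq1$, then for each $k$ there is an example in which $\eta_k$ is not injective on $\pi_{n+(k+1)\mu}$.
\item[(c)] If $\mu\leq0$, $q\geq1$ and $n\geq3$, then there is an example in which $\Link(P,Q;N)\to\holim_k\cT_k(Q)$ is not an equivalence.
\end{enumerate}
\end{thm}

When $q\leq p$, the condition $\mu\geq1$ says that the two codimensions add up to at least five. Thus $P$ may have codimension two, one or zero, or have larger dimension than $N$. By (b) the rate $\mu$ is optimal. We do not determine the best additive constant in (a).

Remark: For embeddings in codimension at least three, convergence is due to Goodwillie, Klein and Weiss \cite{GK,GW}. An elementary proof by corrugation and transversality is outlined in \cite{JS}. We do not use these results, but we follow \cite{GW} in passing from cubes to towers. The device of letting a homotopy parameter depend on the point of the source is familiar from sunny collapsing \cite{Go}. The finger move in Section~\ref{S:cross} is a parametrized form of Casson's \cite{Ca}, and the invariant in Section~\ref{S:whitehead} is modelled on Kirk's \cite{Ki}.

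\subsection{Conventions}

We call a map $m$-connected when all its homotopy fibers are $(m-1)$-connected, and equivalence means weak equivalence. A cube is $m$-cartesian when the map from its initial space to the homotopy limit of the others is $m$-connected. We work with continuous maps and remove the boundary of $N$; neither changes any homotopy type. We write $I=[0,1]$ and $L(Q)=\Link(P,Q;N)$. Precomposition with any map $Q'\to Q$ preserves disjointness, so $L$ is a contravariant homotopy functor. So is $\cT_k$.

General position refers to the following consequence of the multijet transversality theorem \cite[Theorem II.4.13]{GG}. Consider a manifold $C$ of configurations of distinct points in the source of a smooth map to $N$. Impose equations, each saying that two of the points have the same image. If the graph of these equations has a spanning forest with $e$ edges, the \emph{expected dimension} is $\dim C-en$. A further condition on the derivative at one of the points lowers it by the codimension of that condition. Given countably many systems of negative expected dimension, a generic map has no solutions to any of them. Maps from polyhedra are first extended to Euclidean neighborhoods and smoothed. Simplices and boundary strata are then treated one at a time.

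\section{Outline of the proofs of Theorems \ref{T:main} and \ref{T:tower}}\label{S:outline}

Here we derive both connectivity estimates from two statements about cubes, which are proved in Sections \ref{S:cross} and \ref{S:chains}. The examples are in Section~\ref{S:examples}.

Let $T(Q)$ be the homotopy pullback of
\[
\cM\to\Map(P\times Q,N\times N)\leftarrow\Map(P\times Q,N\times N-\Delta_N).
\]
By its definition \cite[Section 9]{KW1}, $\ell$ is the composite
\begin{equation}\label{E:factor}
\hofiber(L(Q)\to\cM)\stackrel{\ell_1}\longrightarrow\hofiber(T(Q)\to\cM)\stackrel{\ell_2}\longrightarrow\Omega\cC.
\end{equation}
The middle term is the space of sections of a fibration over $P\times Q$ whose fibers are homotopy fibers of $N\times N-\Delta_N\to N\times N$. The map $\ell_2$ is fiberwise stabilization $X\to\Omega^\infty\Sigma^\infty X$, followed by an equivalence. Put
\[
\rho(q)=\begin{cases}3n-2p-2q-4&\text{if }1\leq p\leq n-2,\\ 2n-p-2q-3&\text{otherwise.}\end{cases}
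\]
Since $\kappa=\min(\rho(q),2n-p-q-3)$, the estimate in Theorem~\ref{T:main} is a consequence of the following.

\begin{thm}\label{T:factors}
For $q\leq p$, the maps $L(Q)\to T(Q)$ and $\ell_1$ are $\rho(q)$-connected, and $\ell_2$ is $(2n-p-q-3)$-connected.
\end{thm}

The geometric input is this.

\begin{prop}\label{P:square}
Let $P$ be a compact $p$-manifold and $Q$ a compact polyhedron of dimension at most $q\leq p$. Suppose that $Q$ is the double mapping cylinder of $Q_0\leftarrow Q_{01}\to Q_1$, with piecewise linear cylinder coordinate $\tau:Q\to I$. Then
\[
L(Q)\to\holim(L(Q_0)\to L(Q_{01})\leftarrow L(Q_1))
\]
is $\rho(q)$-connected.
\end{prop}

\begin{proof}[Proof of Theorem \ref{T:factors}]
The fibers in question are $(n-2)$-connected, so their stabilization maps are $(2n-3)$-connected by the Freudenthal theorem. Passing to sections over $P\times Q$ gives the claim about $\ell_2$; compare \cite[Section 3]{KW1}.

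We prove the claim about $L(Q)\to T(Q)$ for all polyhedra $Q$, by induction on $q$. The functor $T$ takes homotopy pushouts to homotopy pullbacks. The map is an equivalence for $Q=\emptyset$. It is also an equivalence for a point, since then both sides have homotopy fiber $\Map(P,N-z)$ over $z\in N$. For finite $Q$, add one point at a time and apply Proposition~\ref{P:square} with $Q_{01}=\emptyset$.

For $q>0$, let $Q_0$ be the $(q-1)$-skeleton, $Q_1$ the set of barycenters of the $q$-simplices, and $Q_{01}$ the disjoint union of their boundaries. By induction, the homotopy pullback in Proposition~\ref{P:square} has a $(\rho(q-1)-1)$-connected map to $T(Q)$. Since $\rho(q-1)-1>\rho(q)$, the claim follows. Taking homotopy fibers over $\cM$ gives the claim about $\ell_1$.
\end{proof}

For the tower, write $c_k(q)=2n-p-2q-3+(k-1)\mu$, remembering that $\mu$ depends on $q$. Then $c_k(q-1)=c_k(q)+k+1$.

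\begin{prop}\label{P:cube}
Let $P$ and $Q$ be as in Theorem~\ref{T:tower}, with $\mu\geq1$, and let $r\geq1$. Take finitely many standard open balls with disjoint closures in the interiors of the $q$-simplices of $Q$, and group them into sets $A_0,\dots,A_r$. Put $A_S=\bigcup_{j\in S}A_j$. Then the cube $S\mapsto L(Q-A_S)$ is $c_r(q)$-cartesian.
\end{prop}

\begin{proof}[Proof of Theorem \ref{T:tower}(a)]
Suppose that $k+1$ subpolyhedra of $Q$ have pairwise disjoint complements. For $|J|\leq k$ their $J$-th powers cover $Q^J$. Therefore
\begin{equation}\label{E:poly}
\cT_k\text{ takes the cube of their intersections to a cartesian cube.}
\end{equation}

If $Q$ is finite and $|J|\leq k$, then $Q^J$ is the homotopy colimit of the sets $S^J$ with $S\subset Q$ and $|S|\leq k$. By the Yoneda lemma, $\cT_k(Q)\simeq\holim_{|S|\leq k}L(S)$. This is $L(Q)$ for large $k$. The map $\cT_{i+1}(Q)\to\cT_i(Q)$ is a base change of the product, over $|S|=i+1$, of the maps $L(S)\to\holim_{S'\subsetneq S}L(S')$. It is $c_i(0)$-connected by Proposition~\ref{P:cube}. This settles the case $q=0$.

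For $q>0$, let each of $A_0,\dots,A_k$ consist of one ball in each $q$-simplex. For $S\neq\emptyset$ the space $Q-A_S$ has the homotopy type of a polyhedron of dimension at most $q-1$. By \eqref{E:poly}, $\eta_k$ is equivalent to the composite
\[
L(Q)\to\holim_{S\neq\emptyset}L(Q-A_S)\to\holim_{S\neq\emptyset}\cT_k(Q-A_S).
\]
The first map is $c_k(q)$-connected. By induction the second is $(c_k(q-1)-k)$-connected, which is enough.
\end{proof}

\section{Crossings and finger moves}\label{S:cross}

We prove Proposition~\ref{P:square}. The homotopy pullback is the space $H$ of pairs $F:P\times I\to N$, $G:Q\to N$ such that
\[
F(x,\tau(y))\neq G(y)\quad\text{for all }x\in P,\ y\in Q.
\]
The space $L(Q)$ is equivalent to the open subset $L'\subset H$ where $F$ and $G$ have disjoint images. Let $W=D^m$ with $m\leq\rho(q)$, and let $w\mapsto(F_w,G_w)$ be a map $(W,\partial W)\to(H,L')$ in general position. We must deform it into $L'$ as a map of pairs.

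A \emph{coincidence over $(w,x)$} is a pair $(s,y)$ with $F_w(x,s)=G_w(y)$. Its \emph{sign} is the sign of $s-\tau(y)$, which is never zero. A \emph{crossing} consists of a positive coincidence $(s^+,y^+)$ and a negative one $(s^-,y^-)$ over the same $(w,x)$, with $s^+\leq s^-$. Note that $y^+\neq y^-$. The crossings form a compact set of expected dimension
\[
d=m+p+2q+2-2n.
\]

\begin{lem}\label{L:nocross}
A family without crossings can be deformed into $L'$.
\end{lem}

\begin{proof}
Over each $(w,x)$, consider the numbers $\sigma\in I$ that exceed $s$ for every negative coincidence and are less than $s$ for every positive one. They form a nonempty convex set, and each of them also works at nearby points. A partition of unity gives a continuous choice $\sigma(w,x)$. Use the homotopy
\[
F_w(x,(1-c)t+c\,\sigma(w,x)),\qquad 0\leq c\leq1.
\]
No coincidence $(s,y)$ has $s$ between $\tau(y)$ and $\sigma(w,x)$, endpoints included. So the homotopy stays in $H$ and ends in $L'$. Over $\partial W$ it stays in $L'$.
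\end{proof}

If $m\leq 2n-p-2q-3$, then $d<0$ and we are done. It remains to remove the crossings when $1\leq p\leq n-2$. Here $q\leq n-2$, and $m\leq\rho(q)$ means $d\leq n-p-2$.

The \emph{arc} of a crossing is $\{(w,x)\}\times[s^+,s^-]$. Let $\Gamma$ be the union of the arcs, a compact set. An \emph{encounter} is a crossing together with $s\in[s^+,s^-]$ and $(x',s')\neq(x,s)$ such that $F_w(x',s')=F_w(x,s)$.

\begin{lem}\label{L:generic}
For a generic family the following hold.
\begin{enumerate}
\item $F_w$ is an immersion at every point of every arc.
\item In an encounter, $s'\neq\tau(y^-)$, and there is no coincidence over $(w,x')$.
\item Distinct encounters have distinct pairs $(w,x')$.
\end{enumerate}
\end{lem}

\begin{proof}
Failure to be an immersion has codimension $n-p>d+1$. This gives (1).

Encounters have expected dimension $d+p+2-n\leq0$. Each of the conditions $x'=x$, $s=s^\pm$ and $s'=\tau(y^-)$ lowers this number, the first because $p\geq1$. So none of them occurs. A coincidence over $(w,x')$, or a third one over $(w,x)$, adds at most $q+1$ variables and $n$ equations. So these do not occur either, and (2) follows.

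Suppose that a second encounter has the same $(w,x')$, and that its crossing lies over $x_2$. By (2), $x_2\neq x'$. If $x_2=x$, then the two crossings agree, and the second encounter adds at most $2<n$ variables and $n$ equations. If $x_2\neq x$, take its equation $F_w(x_2,s_2)=F_w(x',s_2')$ and one coincidence over $x_2$. These add at most $p+q+3<2n$ variables and $2n$ equations. This proves (3).
\end{proof}

By (1) and (2), the map $(w,x,s)\mapsto(w,F_w(x,s))$ is injective on $\Gamma$ and immersive along it, so it embeds a neighborhood of $\Gamma$. Hence there is a compactly supported vector field on $W\times N$, tangent to $N$, which equals $-\partial F/\partial s$ on the image of a smaller neighborhood $O$ of $\Gamma$. Let $\varphi_u$ be its flow. Consider the compact set
\[
Y=\{(w,y^-,u):0\leq u\leq s^--s^+\}\subset W\times Q\times[0,\infty),
\]
where all crossings contribute. If $Y'$ is a small enough neighborhood of $Y$, then every solution of
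\begin{equation}\label{E:push}
F_w(x,s)=\varphi_uG_w(y),\qquad(w,y,u)\in Y',
\end{equation}
is of one of two kinds:
\begin{enumerate}
\item[(i)] $(s+u,y)$ is a negative coincidence over $(w,x)$;
\item[(ii)] $(w,x,s,y)$ is as close as we wish to the data $(w,x',s',y^-)$ of an encounter.
\end{enumerate}
Indeed, as $Y'$ shrinks, a limit of solutions is either an encounter or has $(w,x,s)$ on the arc of its own crossing, with $s=s^--u$. Near a limit of the latter sort, $\{(w,x)\}\times[s,s+u]$ lies in $O$, and reversing the flow gives (i).

The encounters form a compact set, by Lemma~\ref{L:generic}(1). By (2) and (3) we may therefore arrange three things for the solutions of kind (ii). They have $s\neq\tau(y)$. They lie over points $(w,x)$ that carry no coincidence of the original family. And any two of them over the same $(w,x)$ have the same sign.

Choose a continuous function $a:W\times Q\to[0,\infty)$, zero over $\partial W$, such that $a(w,y^-)>s^--s^+$ for every crossing, and such that $\{(w,y)\}\times[0,a(w,y)]\subset Y'$ whenever $a(w,y)>0$. Since $Y$ is compact, a maximum of finitely many bump functions will do. No solution of \eqref{E:push} has $s=\tau(y)$. Hence the homotopy $\varphi_{c\,a(w,y)}G_w(y)$, $0\leq c\leq1$, with $F$ fixed, stays in $H$.

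The resulting family has no crossings. Solutions of kind (ii) cannot take part in one. For any other coincidence $(s,y)$ of the new family, $(s+a(w,y),y)$ is an old coincidence of the same sign, and $a(w,y)=0$ if this sign is positive. So a new crossing with times $s^+\leq s^-$ gives an old one with times $s^+$ and $s^-+a$, where $a=a(w,y^-)$. The choice of $a$ then gives $a>s^-+a-s^+\geq a$, which is absurd. Lemma~\ref{L:nocross} completes the proof of Proposition~\ref{P:square}.

\section{Chains and multiple disjunction}\label{S:chains}

We prove Proposition~\ref{P:cube}. Let $L_S\subset\cM$ be the open set of pairs $(f,g)$ with $f(P)\cap g(Q-A_S)=\emptyset$. It is the pullback of $L(Q-A_S)$ along the fibration $\Map(Q,N)\to\Map(Q-A_S,N)$. The cube $S\mapsto\Map(Q-A_S,N)$ is cartesian, so it suffices to treat $S\mapsto L_S$.

The homotopy limit over nonempty $S$ is the space $H$ of maps $\Delta^r\to\cM$ taking each face $\Delta^S$ into $L_S$. Enlarge the balls slightly to get sets $A_j^+\supset\overline{A_j}$ with disjoint closures, and define $L_S^+$ and $H^+$ from them. The inclusion $H\to H^+$ is an equivalence. Given $\gamma:(W,\partial W)\to(H,L(Q))$ with $W=D^m$ and $m\leq c_r(q)$, it is thus enough to deform $\gamma$ into $L(Q)$ within $H^+$, using only link maps over $\partial W$.

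Put $V=P\amalg Q$. The letters $x$ and $y$ always denote points of $P$ and $Q$. Define $\pi:I^r\to\Delta^r$ by
\[
\pi(t)_j=t_j\prod_{k>j}(1-t_k),\qquad 0\leq j\leq r,
\]
where $t_0=1$, and write $t_{>i}=(t_{i+1},\dots,t_r)$. Set $\Phi(w,v,t)=\gamma_w(\pi(t))(v)$. Then:
\begin{enumerate}
\item[($\Phi1$)] If $\Phi(w,x,t)=\Phi(w,y,t)$, then $y\in A_j$ for some $j\geq0$ with $t_j>0$.
\item[($\Phi2$)] If $y\in\overline{A^+_{i-1}}$, $s_i=t_i=1$ and $s_{>i}=t_{>i}$, then $\Phi(w,x,s)\neq\Phi(w,y,t)$.
\end{enumerate}
By compactness, both statements survive small perturbations of $\Phi$.

Choose smooth real functions $h_0(y,t_{>1})$ and $h_j(y,t_{>j})$, $1\leq j\leq r$, such that each $h_j$ is positive for $y\in\overline{A_j}$ and negative for $y\notin A_j^+$. Extend them by $-1$ over $P$.

We will replace $t_1,t_2,\dots$ in turn by functions of the point $v$. The $i$-th substitution removes the intersections in $A^+_{i-1}$ and may create new ones in $A_i^+$. An extra parameter $\lambda=(\lambda_0,\dots,\lambda_r)$ will supply the homotopy, so let $B=W\times I^{r+1}$, with points $b=(w,\lambda)$.

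An \emph{event} of $v\in V$ is a pair $(v,t)$ with $t\in I^r$. Its \emph{value} over $b$ is $\Phi(w,v,t)$. In this section a \emph{coincidence} is a pair of events, one from $P$ and one from $Q$, with equal values. For $u=(u_{i+1},\dots,u_r)$, the \emph{$i$-slice} $u$ is the set of events with $t_{>i}=u$.

We define compact sets $X_i\subset B\times V\times I^r$ and $S_i,R_i,Z_i\subset B\times V\times I^{r-i}$. They will control the events in use ($X_i$), the points where $t_i$ must be raised ($S_i$), the points where it is raised ($R_i$), and the intersections that remain ($Z_i$). Begin with
\begin{align*}
X_0&=\{(b,v,t):h_0(v,t_{>1})\leq0\text{ or }t_1=1\},\\
S_1&=\{(b,y,u):\lambda_0=0,\ h_0(y,u)\geq0\}.
\end{align*}
Since $p+q+4<2n$, we can fix an integer $K>0$ with
\begin{equation}\label{E:K}
\dim B+r+\lceil (K+2)/2\rceil(p+q)+(K+1)(2-n)<0.
\end{equation}
An \emph{$i$-chain} over $(b,u)$ is a sequence $v_0,\dots,v_l$ with $0\leq l\leq K$ such that $(b,v_0,u)\in S_i$, all $h_i(v_j,u)\leq0$, and consecutive points are joined by a coincidence of events of $X_{i-1}$ in the slice $u$. Let $R_i$ be the set of all $(b,v_l,u)$ so obtained, and put
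\[
X_i=\{(b,v,t)\in X_{i-1}:t_i=\lambda_i\text{ or }(b,v,t_{>i})\in R_i\}.
\]
Let $Z_i$ consist of the $(b,y,u)$ with $\lambda_i=0$ and $h_i(y,u)\geq0$ for which either $(b,y,u)\in R_i$, or a coincidence of events of $X_i$ in the slice $u$ joins $y$ to some $x$ with $(b,x,u)\in R_i$. For $i<r$, let $S_{i+1}$ be the image of $Z_i$ under forgetting $u_{i+1}$.

Observe that $\lambda_0=\dots=\lambda_{i-1}=0$ on $R_i$, and that every $i$-chain starts in $A_{i-1}^+$.

\begin{lem}\label{L:subst}
For $0\leq i\leq r$ and $\epsilon>0$ there are continuous maps $\Theta$ and $\Psi$ from $B\times V\times I^{r-i}$ to $I^r$ and $N$ with the following properties. Write $t=\Theta(b,v,u)$, and call $(b,v,u)$ \emph{live} if $(b,v,t)\in X_0$.
\begin{enumerate}
\item[(a)] We have $t_{>i}=u$. For $1\leq j\leq i$ we have $t_j\geq\lambda_j$, with equality if $\lambda_k=1$ for some $k<j$. The point $\Psi(b,v,u)$ is within $\epsilon$ of $\Phi(w,v,t)$.
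\item[(b)] If $(b,v,u)$ is live, then $(b,v,t)$ is within $\epsilon$ of $X_i$. If $i\geq1$ and $\lambda_0=0$, then $(b,v,u)$ is live.
\item[(c)] If $\Psi(b,x,u)=\Psi(b,y,u)$ and $(b,y,u)$ is live, then one of the following holds:
\begin{enumerate}
\item[(c1)] $y\in A_j^+$ and $\lambda_j>0$, for some $j$ with $1\leq j\leq i$;
\item[(c2)] $y\in A_j$ and $u_j>0$, for some $j>i$;
\item[(c3)] $i\geq1$ and $(b,y,u)$ is within $\epsilon$ of $Z_i$.
\end{enumerate}
\end{enumerate}
\end{lem}

Here ``within $\epsilon$'' means at distance less than $\epsilon$, in fixed product metrics.

\begin{lem}\label{L:empty}
After arbitrarily small perturbations of the $h_j$ and of $\Phi$, the set $Z_r$ is empty.
\end{lem}

\begin{proof}[Proof of Proposition \ref{P:cube}]
Apply Lemma~\ref{L:empty}, and then Lemma~\ref{L:subst} with $i=r$. By (b) and (c), the map $\Psi(w,\lambda,-)$ lies in $L^+_{\{j:\lambda_j>0\}}$. By (a) it is a link map for $w\in\partial W$.

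Identify $\Delta^r$ radially with $\{\lambda:\max_j\lambda_j=1\}$. Then $\Psi(w,c\lambda,-)$, $0\leq c\leq1$, is a homotopy in $H^+$ that starts in $L(Q)$. By (a) it ends as near as we like to $\lambda\mapsto\gamma_w(\pi(\lambda_1,\dots,\lambda_r))$, so a small further homotopy takes it there. The self-map $\lambda\mapsto\pi(\lambda_1,\dots,\lambda_r)$ of $\Delta^r$ preserves faces. A linear homotopy to the identity therefore leads back to $\gamma$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:subst}]
For $i=0$ take $\Theta(b,v,u)=u$ and $\Psi=\Phi$. A live point with $y\in A_0$ has $u_1=1$, so (c) follows from ($\Phi1$) and ($\Phi2$).

Let $i\geq1$. Choose $\delta\ll\eta\ll\epsilon$, and let $\Theta',\Psi'$ work for $i-1$ and $\delta$. The conditions are open in $\Psi'$, so we may put $\Psi'$ in general position. Say that $(b,x,u)$ and $(b,y,u)$ are \emph{related} if $h_i(y,u)\leq0$ and
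\[
\Psi'(b,x,(s,u))=\Psi'(b,y,(s',u))
\]
for some $s,s'\in I$ with $(b,y,(s',u))$ live. This relation is closed. By \eqref{E:K} there is no sequence of $K+2$ distinct points, each related to the next. So any two equivalent points, for the equivalence relation it generates, are joined in at most $K$ steps. In particular that equivalence relation is closed, and the quotient is compact Hausdorff.

Let $\Sigma$ be the saturation of the closed $\delta$-neighborhood of $S_i$. For small $\delta$ it lies in the open $\eta$-neighborhood $O$ of $R_i$, whatever $\Theta'$ and $\Psi'$ are. Indeed, as $\delta\to0$, sequences of at most $K$ steps starting $\delta$-close to $S_i$ subconverge to $i$-chains, by (a) and (b). Urysohn's lemma in the quotient now gives a continuous $I$-valued function $\theta$ that is constant on equivalence classes, is $1$ on $\Sigma$, and is $0$ outside $O$. Put $\sigma=\max(\theta,\lambda_i)$. Define $\Theta$ and $\Psi$ by substituting $\sigma(b,v,u)$ for the coordinate $u_i$ in $\Theta'$ and $\Psi'$.

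Property (a) holds because $\theta=0$ when $\lambda_k=1$ for some $k<i$. For a live point, $(b,v,t)$ is $\delta$-close to $X_{i-1}$, and either $t_i=\lambda_i$ or $(b,v,u)\in O$. By compactness its distance from $X_i$ tends to zero with $\eta$ and $\delta$. The second assertion of (b) holds for $i=1$ because $\theta=1$ on $S_1$, and it is inherited for $i>1$.

For (c), let $s$ and $s'$ be the values of $\sigma$ at $x$ and $y$. Suppose first that $h_i(y,u)>0$ and $(s,s')\neq(0,0)$. If $\lambda_i>0$ we have (c1). If $\lambda_i=0$, then one of the two points lies in $O$. As $\eta,\delta\to0$, any limit of such $(b,y,u)$ lies in $Z_i$, so we have (c3).

In every other case $s=s'$, because either the two points are related or $s=s'=0$. So (c) for $\Psi'$ applies. Alternative (c1) persists, and so does (c2) with $j>i$. Alternative (c2) with $j=i$ belongs to the case just treated. Alternative (c3) would give $(b,y,u)\in\Sigma$ and $y\in A_{i-1}^+$. Then $s=s'=1$, which contradicts ($\Phi2$) for small $\delta$.
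\end{proof}

\begin{proof}[Proof of Lemma \ref{L:empty}]
Suppose that $Z_r$ has a point. Its parameter is $b=(w,0)$, which we fix and omit. We will extract a configuration of events of negative expected dimension. The key fact is that the configuration has fewer free time coordinates than events, although each event has $r$ coordinates.

\emph{Step 1: collecting events.} We \emph{explain} the given point by the following recursive rules, each of which has an index $i$.
\begin{itemize}
\item To explain $(y,u)\in Z_i$, explain it as a point of $R_i$ if it is one. Otherwise record a coincidence as in the definition of $Z_i$, and explain $(x,u)\in R_i$.
\item To explain $(v,u)\in R_i$, record the coincidences of an $i$-chain from some $v_0$ to $v$. If $i\geq2$, also explain a point of $Z_{i-1}$ lying over $(v_0,u)\in S_i$.
\item Whenever one of these rules records an event $(v,t)$, explain $(v,t_{>j})\in R_j$ for each $1\leq j<i$ with $t_j\neq0$. This is possible because the event lies in $X_{i-1}$.
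\end{itemize}
The process ends and records a finite set $E\subset X_0$ of events. The points involved are connected by recorded coincidences, and they include a point of each $A_j^+$.

Call an $i$-slice \emph{active} if a point of $R_i$ was explained in it, and \emph{critical} if a point of $Z_i$ was. Induction along the process gives:
\begin{enumerate}
\item The unique $r$-slice is critical. Critical slices are active. For $i\geq2$, an active $i$-slice contains a critical $(i-1)$-slice.
\item If $(v,t)\in E$ and $t_j\neq0$ with $j\geq1$, then the $j$-slice $t_{>j}$ is active. For $j=1$, a chosen $1$-chain in that slice passes through $v$.
\end{enumerate}

\emph{Step 2: pruning.} If $p\leq n-2$, let $E'=E$. If $p>n-2$, first delete each event of a point of $P$ that has only one event in $E$. Then delete each event from $Q$ whose value is shared by no other remaining event. Let $E'$ be what is left. In both cases:
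\begin{enumerate}
\item[($*$)] Suppose that recorded coincidences form a path from $y\in Q$ to a point $v\neq y$ that lies in $Q$ or has an event in $E'$. Then the event by which the path last leaves $y$ is in $E'$.
\end{enumerate}
This is clear if the next point $x$ keeps its events. If it does not, then $x$ has a single event and the path continues to some $y'\neq y$. The events of $y$ and $y'$ then have the same value, so both remain.

It follows that every point of $Q$ involved in $E$ has an event in $E'$, and that the points involved in $E'$ are connected by equalities of values.

A \emph{pin} of an $i$-slice $u$, for $i\geq1$, is a valid equation $h_i(y,u)=0$ with $y$ involved in $E'$. For $i=1$, valid equations $h_0(y,u)=0$ also count as pins. We claim:
\begin{enumerate}
\item[(3)] A critical $i$-slice meets $E'$. It has an $h_i$-pin or an event of $E'$ with $t_i=0$.
\item[(4)] If a $1$-slice is critical or has an event of $E'$ with $t_1\neq0$, then it has an $h_0$-pin or an event of $E'$ with $t_1=1$.
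\end{enumerate}
For (3), let $(y,u)$ be the explained point of $Z_i$. A recorded path in the slice joins $y\in A_i^+$ to a point of $A_{i-1}^+$, so ($*$) applies. If $h_i(y,u)>0$, then $(y,u)\notin R_i$ and the path visits $y$ only once. Its event of $y$ lies in $X_i$, and hence has $t_i=0$.

For (4), a recorded path in the slice joins the start $v_0$ of a $1$-chain to the point in question. So $v_0$ has an event of $E'$ in the slice, either by ($*$) or because it is that point. This event lies in $X_0$, and $h_0(v_0,u)\geq0$. This gives (4).

\emph{Step 3: counting times.} Consider only slices $u$ that meet $E'$, and let $|u|$ be the number of events of $E'$ in $u$. The \emph{children} of an $i$-slice are the $(i-1)$-slices in it. A child is \emph{free} if its coordinate $t_i$ lies in $(0,1)$. Define $\nu=0$ on $0$-slices, and
\[
\nu(u)=\sum_{\text{children }u'}\nu(u')+\#\{\text{free children of }u\}-\#\{\text{pins of }u\}.
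\]
We show by induction that $\nu(u)\leq|u|-1$, and that $\nu(u)\leq|u|-2$ if $u$ is critical.

This is clear for $0$-slices, which are never critical. Give an $i$-slice one credit for each child that is not free, one for each critical child, and one for each pin. By induction, $\nu(u)$ is at most $|u|$ minus the number of credits. If no child is free, there is a credit. If some child is free, or if $u$ is critical, there is a credit by (1)--(3) when $i\geq2$, and by (4) when $i=1$. If $u$ is critical, (3) provides a second, different credit. This proves the claim. In particular $\nu\leq|E'|-2$ for the $r$-slice.

\emph{Step 4: general position.} Let $E'$ involve $n_P$ points of $P$ and $n_Q\geq r+1$ points of $Q$. Fix its combinatorial type: the strata containing the points, which events share a point or a slice, and which coordinates are $0$ or $1$. The configurations $(w,E')$ of this type form a manifold with one time variable for each free child.

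Distinct pins for $h_j$ evaluate it at distinct points. Add to each $h_j$ a small generic polynomial, of degree high enough to interpolate at those points; their number is bounded in terms of $K$ and $r$. By Sard's theorem, each possible set of pins then cuts out a submanifold transversely. By Step 3, the submanifold containing our configuration has dimension at most $m+pn_P+qn_Q+|E'|-2$.

Let $e$ be $|E'|$ minus the number of values taken on $E'$. Each value is taken at least twice, so $|E'|\leq2e$. Connectedness gives $e\geq n_P+n_Q-1$. The expected dimension is at most $m-2-D$, where
\[
D=e(n-2)-pn_P-qn_Q.
\]
If $p\leq n-2$, then $n_P\geq1$ and
\[
D\geq(n_P-1)(n-2-p)-p+n_Q(n-2-q)\geq(r+1)\mu-p=c_r(q)-1.
\]
If $p>n-2$, then each point of $P$ involved has at least two events, and each value is taken by an event from $Q$. Hence $e\geq2n_P$, and
\begin{align*}
D&=(p-n+2)(e-2n_P)+(2n-4-p)(e-n_P)-qn_Q\\
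&\geq(n_Q-1)\mu-q\ \geq\ r\mu-q\ =\ c_r(q)-1.
\end{align*}
Since $m\leq c_r(q)$, the expected dimension is negative in both cases. So a generic $\Phi$ admits no such configuration.
\end{proof}

\section{Cup products and Whitehead products}\label{S:examples}

\subsection{Sharpness of Theorem \ref{T:main}}

Let $m=\max(\kappa+1,0)$ and let $W$ be the $m$-torus. As basepoint take two distinct constant maps. The target of $\ell$ is then $\Map(P\times Q,\Omega^\infty\Sigma^\infty X)$, where $X=\hofiber(N\times N-\Delta_N\to N\times N)$. It suffices to find a map from $W$ to this space that does not lift through $\ell$ up to homotopy. By a \emph{collapse} of a torus we mean a projection onto $n-1$ of its circle factors, followed by a degree one map to $S^{n-1}$.

Suppose that $p+q\leq n-1$. Take $N=S^1\times\R^{n-1}$, so that $X$ is an infinite wedge of $(n-1)$-spheres. Let $P$ and $Q$ be tori. The torus $W\times P\times Q$ has dimension $2n-2$, so it has two collapses that use disjoint sets of circles. Send them to two different wedge summands, and add them in $\Omega^\infty\Sigma^\infty X$. The cohomology classes dual to these summands pull back to classes with nonzero product. Their product on $X$ is zero, so the map does not lift through $\ell_2$.

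Suppose that $p+q\geq n-1$. Take $N=\R^n$, so that $X\simeq S^{n-1}$ and $\ell$ is the stabilized Gauss map. Let $P=P_1\amalg P_2$ and $Q=Q_1\amalg Q_2$ be unions of two tori. A map from $W$ to the target of $\ell$ has four components $W\times P_i\times Q_j\to\Omega^\infty\Sigma^\infty S^{n-1}$. They give classes
\[
\omega_{ij}\in H^{n-1}(W\times P_1\times P_2\times Q_1\times Q_2;\Z/2).
\]
For a link map, the four nonzero vectors
\[
f(x_1)-g(y_1),\quad g(y_1)-f(x_2),\quad f(x_2)-g(y_2),\quad g(y_2)-f(x_1)
\]
add up to zero. So their directions miss the thin diagonal of $(S^{n-1})^4$. The class dual to that diagonal is the sum of the four triple products of generators. Hence, if the map lifts, the four triple products of distinct $\omega_{ij}$ add up to zero.

Put $p'=\min(p,n-1)$ and $q'=\min(q,n-1)$. Let the $(2,2)$-component be constant. Let the $(2,1)$-component be a collapse using $p'$ circles of $P_2$ and $n-1-p'$ circles of $Q_1$. Let the $(1,2)$-component be a collapse using $q'$ circles of $Q_2$ and $n-1-q'$ circles of $P_1$. The number of unused circles in $W\times P_1\times Q_1$ is
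\[
m+p+q+p'+q'-2n+2\geq n-1.
\]
Use these for a collapse in the $(1,1)$-component. Then $\omega_{22}=0$ and $\omega_{11}\omega_{12}\omega_{21}\neq0$, so there is no lift. This finishes the proof of Theorem~\ref{T:main}.

\subsection{Parts (b) and (c) of Theorem \ref{T:tower}}\label{S:whitehead}

In (c) we may assume $\mu=0$: replace $(p,q)$ by $(0,n-2)$ if $q\geq n-2$, and by $(2n-4-q,q)$ otherwise. So let $\mu\geq0$, $q\geq1$, $n\geq3$, and take $N=\R^n$.

We will choose $P$ and a based polyhedron $Q_\emptyset$. One of the two will contain a pair of isolated points $z_1,z_2$, different from the basepoint. For a finite set $S$ put
\[
Q_S=Q_\emptyset\vee\bigvee_SS^q,\qquad M_S=\Link(P,Q_S;\R^n).
\]
Base $M_S$ at a map sending the components to distinct points. The restriction maps between the spaces $M_S$ have compatible sections, given by collapsing spheres. Call a homotopy class \emph{Brunnian} if it dies whenever one sphere is omitted. Because of the sections, the Brunnian classes form a natural direct summand, equal to the homotopy group of the total fiber of the cube. By \eqref{E:poly}, $\eta_k$ kills every Brunnian class when $|S|=k+1$.

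Let $U_S\subset M_S$ be the set where $z_1$ and $z_2$ have different images, and let $\Pi_S$ be the space of paths in $M_S$ from the basepoint to $M_S-U_S$. Small motions of $z_2$ give $M_S-U_S$ a trivial tubular neighborhood of rank $n$. So, as in \cite[Section 4]{GM}, there is an $H_*(\Omega M_S)$-linear Thom isomorphism
\[
\tilde H_{j+n-1}(\hofiber(U_S\to M_S))\cong H_j(\Pi_S).
\]
With the Hurewicz map this gives $\chi:\pi_{j+n}(M_S,U_S)\to H_j(\Pi_S)$.

For $\gamma\in\pi_{\mu+1}(U_S)$, let $\bar\gamma\in\tilde H_\mu(\Omega M_S)$ be the class of its adjoint. The relative Whitehead product satisfies
\begin{equation}\label{E:wh}
\chi[\gamma,\alpha]=\pm\bar\gamma\cdot\chi(\alpha).
\end{equation}
For $\mu=0$ this is $\pi_1$-equivariance, with $\bar\gamma=\gamma-1$. For $\mu>0$ it follows by naturality from the pair $(S^{\mu+1}\vee D^j,S^{\mu+1}\vee S^{j-1})$. There the homotopy fiber is $S^{j-1}\wedge(\Omega S^{\mu+1})_+$, and the Whitehead product generates its homology in degree $j-1+\mu$.

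Keeping only $z_1$, or only $z_2$, gives two maps $r_1,r_2:M_S\to M_S'$ to the same space of link maps. They agree on $M_S-U_S$. So $\omega\mapsto r_1\omega\cdot(r_2\omega)^{-1}$ maps $\Pi_S$ to a path space equivalent to $\Omega M'_S$.

\begin{lem}\label{L:brunn}
Let $\alpha\in\pi_n(M_\emptyset,U_\emptyset)$ have $\chi(\alpha)\neq0$. Let $\gamma\in\pi_{\mu+1}(U_{\{0\}})$ restrict trivially to $U_\emptyset$, with $r_2\gamma$ trivial and $r_1\gamma$ of infinite order. For $S=\{0,\dots,k\}$, let $\gamma_i$ be the copy of $\gamma$ on the $i$-th sphere. Suppose that
\[
\beta=[\gamma_0,[\gamma_1,\dots,[\gamma_k,\alpha]\dots]]\in\pi_{n+(k+1)\mu}(M_S,U_S)
\]
has trivial boundary. Then $\eta_k$ is not injective on $\pi_{n+(k+1)\mu}(M_S)$. If $\mu=0$, the kernel of $\eta_k$ on $\pi_n(M_{\{0\}})$ contains a class on which $\chi$ is nonzero.
\end{lem}

\begin{proof}
The class $\beta$ is Brunnian, so it lifts to a Brunnian class $\tilde\beta$ of $M_S$, and $\eta_k\tilde\beta=0$. By \eqref{E:wh}, $\chi(\beta)=\pm\bar\gamma_0\cdots\bar\gamma_k\,\chi(\alpha)$. Here $\chi(\alpha)$ is a nonzero combination of components of $\Pi_S$, since $\Pi_\emptyset$ is a retract of $\Pi_S$.

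Let $\mu>0$. It is enough to see that $\bar\gamma_0\cdots\bar\gamma_k\,\omega$ has infinite order for each point $\omega\in\Pi_S$. Its image under $\Pi_S\to\Omega M'_S\to\prod_i\Omega M'_{\{i\}}$ is a translate of the cross product of $k+1$ copies of $\overline{r_1\gamma}$. This is rationally nonzero, because the rational Hurewicz map of a loopspace is injective.

Let $\mu=0$. Pull $\tilde\beta$ back along the pinch map $Q_{\{0\}}\to Q_S$. The result is still killed by $\eta_k$, and $\chi$ takes it to $\pm(\gamma-1)^{k+1}\chi(\alpha)$. The map to $\pi_0\Omega M'_{\{0\}}$ shows that $\gamma$ generates a free action of $\Z$ on $\pi_0\Pi_{\{0\}}$. So $H_0(\Pi_{\{0\}})$ is a free $\Z[\gamma^{\pm1}]$-module, and the class is nonzero.
\end{proof}

It remains to supply the data. The two terms in the definition of $\mu$ give two cases.

\emph{The case $p\leq n-2$.} Here $\mu=n-q-2$. Take $P=\{z_1,z_2\}$ and $Q_\emptyset=*$. Let $\alpha$ be a normal disk to $M_\emptyset-U_\emptyset$. Let $\gamma$ move the sphere by the map $S^{\mu+1}\wedge S^q=S^{n-1}\to\R^n-\{z_1,z_2\}$ given by a meridian of $z_1$. Then $r_2\gamma$ is trivial, and the degree of the Gauss map shows that $r_1\gamma$ has infinite order. The space $U_S$ is the fiber product of the bundles $U_{\{i\}}\to U_\emptyset$. So for $k\geq1$ it has no nonzero Brunnian classes, and $\partial\beta=0$.

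\emph{The case $p\geq n-1$.} Here $\mu=2n-p-q-4\leq n-q-3$. Take $P=S^{n-2}\amalg S^p$ and $Q_\emptyset=\{z_1,z_2,*\}$. The previous case, with $q=n-2$ and the roles of the two spaces exchanged, provides a class in $\pi_n\Link(S^{n-2},\{z_1,z_2\};\R^n)$ on which $\chi$ is nonzero. Send $S^p$ and $*$ to distant fixed points to obtain $\alpha$. Then $\partial\alpha=0$, and so $\partial\beta=0$.

To define $\gamma$, first move the basepoint along a path that inflates $S^q$ to a small round sphere through $*$. Then move $S^p$ by the map
\[
S^{\mu+1}\wedge S^p=S^{2n-q-3}\to\R^n-(\{z_1,z_2\}\cup S^q)
\]
given by the Whitehead product of a meridian $S^{n-1}$ of $z_1$ and a meridian $S^{n-q-1}$ of $S^q$. This class dies if either $z_1$ or the sphere $S^q$ is omitted.

We check that $r_1\gamma$ has infinite order. Forget $S^{n-2}$. Requiring the image of $S^q$ to miss that of $z_1$ removes a set of codimension $n-q\geq\mu+3$, so it does not change $\pi_{\mu+1}$. The resulting space maps to $\Map(S^p,Y)$, where $Y=\Map(S^q,C)$ and $C$ is the space of triples $(x,y,z)$ of distinct points of $\R^n$. The image of $r_1\gamma$ lies in the subgroup $\pi_{2n-q-3}(Y)$ of $\pi_{\mu+1}\Map(S^p,Y)$. It is the Whitehead product $[a,b]$ of the classes given by the two meridians.

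If $l[a,b]=0$, then $la\vee b$ extends over the product of the spheres. This gives a map $S^{n-1}\times S^{n-q-1}\times S^q\to C$. The Gauss classes $\omega_{xz},\omega_{xy},\omega_{yz}\in H^{n-1}(C)$ pull back, up to sign, to $l$ times the generator of $H^{n-1}(S^{n-1})$, the generator of $H^{n-1}(S^{n-q-1}\times S^q)$, and zero. The Arnold relation in $H^*(C)$ says that $\omega_{xz}\omega_{xy}$ is a multiple of $\omega_{yz}$. Hence $l=0$.

This proves (b). For (c), we have found one space $M=M_{\{0\}}$ such that the kernel $K_k$ of $\eta_k$ on $\pi_nM$ is nonzero for every $k$. Spaces of link maps have countable homotopy groups. So do the spaces $\cT_k$, since the induction in Section~\ref{S:outline} builds them from such spaces by finitely many finite homotopy limits.

Suppose that $M\to\holim_k\cT_k$ were an equivalence. For a tower of countable abelian groups, $\lim^1$ is zero or uncountable \cite{Gr}. The Milnor sequence would therefore give $\pi_nM\cong\lim_k\pi_n\cT_k$. Then $\bigcap_kK_k=0$, so the decreasing sequence $K_k$ would not stabilize. The group $\lim_k\pi_nM/K_k$ would then be uncountable, although it embeds in $\lim_k\pi_n\cT_k\cong\pi_nM$. This contradiction proves (c).

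\end{document}
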